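\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\calN}{\mathcal N}
\newcommand{\Cl}{\mathrm{Cl}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{mthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

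\begin{document}

\title{Rationality fields of CM forms via the trace form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Martin's theorem that, under the extended Riemann
hypothesis, CM newforms of a given weight have finitely many rationality fields
of a given degree. It uses one trace and one determinant, allows any nebentypus,
bounds the discriminant explicitly in terms of the CM field, and is
unconditional in weights 2 and 4. We then recover Martin's lists of quadratic
and cubic fields in weight 2, with no Riemann hypothesis and no computer search.
\end{abstract}

\maketitle

\section{Introduction}

The rationality field $K_f$ of a newform $f=\sum a_nq^n$ is obtained by adjoining
all the $a_n$ to $\Q$. Martin \cite[Conjecture 1]{Mar} conjectured that newforms
of fixed weight and trivial nebentypus give rise to finitely many rationality
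fields of each degree. His main theorem establishes this for CM forms under the
Extended Riemann Hypothesis (ERH), by which we mean the Riemann hypothesis for
quadratic Dirichlet $L$-functions. Our purpose is to give a simpler proof. It
yields the following somewhat stronger statement.

\begin{mthm}\label{thm:fin}
Let $k\ge 2$ and $d\ge 1$. If $k\notin\{2,4\}$, assume ERH. As $f$ runs over the
CM newforms of weight $k$ with $[K_f:\Q]\le d$, of all levels and nebentypus
characters, the fields $K_f$ form a finite set.
\end{mthm}

This contains all of \cite[Theorem 1]{Mar}. The unconditional cases there are
$k=2$ with $d\le 6$, and $(k-1)d=2^m$ or $3\cdot 2^m$. Since trivial nebentypus
forces $k$ to be even, they all have $k\in\{2,4\}$.

Say $f$ has CM by $E$ and comes from a Gr\"ossencharacter $\psi$. Put $L=EK_f$
and $n=[L:E]\le d$. The idea is to choose a basis of $L/E$ made of values of
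$\psi$. Taking traces against this basis, and taking its discriminant, we find
\begin{equation}\label{eq:bounds}
 \#\Cl(E)^{k-1}\le n^5
 \qquad\text{and}\qquad
 |\Delta_L|\le (n^2|\Delta_E|)^n ,
\end{equation}
where $\Cl(E)^{k-1}$ is the group of $(k-1)$-th powers in the class group. The
first inequality leaves finitely many $E$, and then the second leaves finitely
many $L$.

The proof in \cite{Mar}, which is related to Sch\"utt's treatment of $d=1$
\cite{Sch}, also bounds $E$ first and $L$ second. It controls the exponent of
$\Cl(E)$, appeals to \cite{BK,HB}, and then builds $L$ from a cyclotomic layer
and radicals attached to generators of $\Cl(E)$. We need no description of $L$.
Also, because \eqref{eq:bounds} bounds an order and not just an exponent, we do
not need Heath-Brown's theorem on class groups of exponent 5.

Two earlier works treat weight 2 unconditionally. Gonz\'alez \cite{Gon} proved
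the case $k=2$ of Theorem~\ref{thm:fin}, in the language of endomorphism
algebras. Before that, Yang \cite[Theorem 3.1]{Yang} showed that the class number
$h_E$ divides $n$ when $k=2$, using a proposition of Rohrlich \cite{Roh} on
radical extensions. Our first inequality is cruder than Yang's, but it requires
only that the trace form be nondegenerate. Our second comes from Hadamard's
inequality, which has been applied to Fourier coefficients before, for instance
in \cite[Lemma 3.8]{KMRX}, to get bounds depending on the level. Here the level
and the weight drop out.

Martin's second theorem lists, under ERH, the quadratic and cubic rationality
fields of weight 2 CM forms with trivial nebentypus. This too has a short proof,
which is unconditional.

\begin{mthm}\label{thm:list}
Let $E$ be an imaginary quadratic field and $K$ a field of degree $2$ or $3$ over
$\Q$. Then $K\simeq K_f$ for a weight $2$ newform $f$ with trivial nebentypus and
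CM by $E$ exactly in the following cases:
\begin{enumerate}[(a)]
\item $h_E=1$ and $K$ is $\Q(\sqrt{|\Delta_E|})$ or $\Q(\sqrt{3|\Delta_E|})$;
\item $(\Delta_E,K)$ is $(-4,\Q(\sqrt2))$, $(-7,\Q(\zeta_7)^+)$ or
 $(-3,\Q(\zeta_9)^+)$;
\item $h_E=2$ and $K=\Q(\sqrt{D_1})$, where $\Delta_E=D_1D_2$ is the
 factorization into prime discriminants with $D_1>0$;
\item $h_E=3$ and $K$ is generated by a root of $F(X)=X^3-3pX-t$, with $p$ and
 $t$ as in Table~\ref{tab:cubic}.
\end{enumerate}
Thus the fields $K$ are the $23$ quadratic fields of Table~\ref{tab:quad} and
$18$ cubic fields: the two in (b), of discriminants $49$ and $81$, and the $16$
of Table~\ref{tab:cubic}.
\end{mthm}

These are the lists of \cite[Theorem 2]{Mar}. The quadratic case is also covered
by the classification of CM modular abelian surfaces in \cite{Gon}. In (c), $EK$
is the Hilbert class field of $E$. This was observed by computation in
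\cite{Mar}, and Lemma~\ref{lem:genus} explains it by quadratic reciprocity.

Martin starts from the conditionally complete lists of fields of exponent 2 and 3
(see \cite{EKN}) and examines them by computer, with the help of a study of
minimal conductors. We show directly that $h_E$ divides $[K:\Q]$, and never
determine a conductor. We do use the known lists of fields with $h_E\le 3$, due
to Heegner, Baker, Stark and Oesterl\'e (see \cite{Wat}). They consist of the
$9$, $18$ and $16$ values of $\Delta_E$ shown in the tables.

Theorem~\ref{thm:fin} is proved in Sections~\ref{sec:cm} and~\ref{sec:value}.
Sections~\ref{sec:wt2} and~\ref{sec:small} concern only Theorem~\ref{thm:list}.

\begin{table}[ht]
\centering\small
\begin{tabular}{c||c|c|c|c|c|c|c|c|c}
$-\Delta_E$ & 3 & 4 & 7 & 8 & 11 & 19 & 43 & 67 & 163\\ \hline
$\Delta_K$ & 12 & 8, 12 & 21, 28 & 8, 24 & 33, 44 & 57, 76 & 129, 172
 & 201, 268 & 489, 652
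\end{tabular}

\vspace{8pt}
\begin{tabular}{c||c|c|c|c|c|c|c|c|c}
$-\Delta_E$ & 15 & 20 & 24 & 35 & 40 & 51 & 52 & 88 & 91\\ \hline
$\Delta_K$ & 5 & 5 & 8 & 5 & 5 & 17 & 13 & 8 & 13\\ \hline\hline
$-\Delta_E$ & 115 & 123 & 148 & 187 & 232 & 235 & 267 & 403 & 427\\ \hline
$\Delta_K$ & 5 & 41 & 37 & 17 & 29 & 5 & 89 & 13 & 61
\end{tabular}
\vspace{6pt}
\caption{Quadratic fields $K$, for $h_E=1$ (top) and $h_E=2$ (bottom)}
\label{tab:quad}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|c|c||c|c|c|c}
$-\Delta_E$ & $(p,t,u)$ & $F(t)\bmod 9$ & $\Delta_K$ &
$-\Delta_E$ & $(p,t,u)$ & $F(t)\bmod 9$ & $\Delta_K$\\ \hline
23  & $(2,3,1)$  & 6 & 621  & 307 & $(7,12,2)$   & 6 & 8289\\
31  & $(2,1,1)$  & 3 & 837  & 331 & $(5,13,1)$   & 0 & 993\\
59  & $(3,7,1)$  & 3 & 1593 & 379 & $(5,11,1)$   & 3 & 10233\\
83  & $(3,5,1)$  & 3 & 2241 & 499 & $(5,1,1)$    & 3 & 13473\\
107 & $(3,1,1)$  & 0 & 321  & 547 & $(11,56,2)$  & 3 & 14769\\
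139 & $(5,19,1)$ & 3 & 3753 & 643 & $(7,27,1)$   & 0 & 1929\\
211 & $(5,17,1)$ & 6 & 5697 & 883 & $(17,137,1)$ & 3 & 23841\\
283 & $(7,33,1)$ & 3 & 7641 & 907 & $(19,69,5)$  & 3 & 24489
\end{tabular}
\vspace{6pt}
\caption{Cubic fields $K$ for $h_E=3$; here $4p^3=t^2+|\Delta_E|u^2$}
\label{tab:cubic}
\end{table}

\section{CM forms}\label{sec:cm}

We begin with the dictionary between CM forms and Gr\"ossencharacters.

\subsection{Notation}

Number fields are subfields of $\C$. For a number field $M$ we write $\fo_M$,
$\Delta_M$, $\Cl(M)$ and $h_M$ for the integers, discriminant, class group and
class number. The letter $E$ is reserved for an imaginary quadratic field,
$\calN$ is the absolute norm on its fractional ideals, and $J^\fm$ is the group
of those prime to a nonzero integral ideal $\fm$. The quadratic Dirichlet
character of a fundamental discriminant $D$ is $\chi_D$, and
$\chi_E=\chi_{\Delta_E}$. Finally, $\zeta_r=e^{2\pi i/r}$.

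\subsection{Gr\"ossencharacters and CM forms}

A Gr\"ossencharacter of $E$ of weight $\ell\ge1$ and modulus $\fm$ is a
homomorphism $\psi:J^\fm\to\C^\times$ such that
\[ \psi(\alpha\fo_E)=\eta(\alpha)\alpha^\ell
 \qquad(\alpha\in E^\times\text{ prime to }\fm) \]
for some character $\eta$ of $(\fo_E/\fm)^\times$. It is primitive if it is not
the restriction of one whose modulus properly divides $\fm$. We put $\psi(\fa)=0$
for integral $\fa\notin J^\fm$. The following is classical; see
\cite[Lemma 3]{Shi} and \cite[Section 3 and Theorem 4.5]{Rib}.

\begin{thm}[Hecke, Shimura, Ribet]\label{thm:hsr}
The newforms of weight $\ell+1$ with CM by $E$ are the series
$f_\psi=\sum_{\fa\subset\fo_E}\psi(\fa)q^{\calN\fa}$ with $\psi$ primitive of
weight $\ell$. The level of $f_\psi$ is $|\Delta_E|\calN\fm$, and its nebentypus
is $a\mapsto\chi_E(a)\eta(a)$.
\end{thm}

Any $\fa\in J^\fm$ has a power $\fa^r=\alpha\fo_E$ with $r\ge 1$ and
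$\eta(\alpha)=1$. Every conjugate of $\psi(\fa)$ over $E$ is then a root of
$X^r=\alpha^\ell$. Hence, for all $\sigma\in\Gal(\overline\Q/E)$,
\begin{equation}\label{eq:basic}
 |\sigma\psi(\fa)|^2=\calN\fa^\ell
 \qquad\text{and}\qquad
 \sigma\psi(\fa)\text{ generates }\fa^\ell .
\end{equation}
The second statement is meant in any number field containing $E$ and
$\sigma\psi(\fa)$.

\subsection{Rationality fields and value fields}

Let $L_\psi$ be the $E$-linear span of $\psi(J^\fm)$. It is a subring of $\C$,
and it has finite dimension because the ray class group modulo $\fm$ is finite.
So it is a number field, the \emph{value field} of $\psi$. We need the following
standard fact (compare \cite[Lemma 2.2]{Mar}).

\begin{lem}\label{lem:EK}
If $f=f_\psi$, then $L_\psi=EK_f$.
\end{lem}

\begin{proof}
Clearly $EK_f\subset L_\psi$. Let $\sigma\in\Gal(\overline\Q/EK_f)$, and let
$\fp\nmid\fm$ be a prime of $E$ above $p$. If $p$ does not split, then
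$\psi(\fp)=a_{\calN\fp}$ is fixed by $\sigma$. If $p$ splits, then $\psi(\fp)$
and $\psi(\bar\fp)$ are the roots of $X^2-a_pX+(a_p^2-a_{p^2})$, so
$\sigma\psi(\fp)$ is one of them. By \eqref{eq:basic} it generates $\fp^\ell$,
and $\psi(\bar\fp)$ does not. So again $\sigma$ fixes $\psi(\fp)$.
\end{proof}

\section{Bounds on value fields}\label{sec:value}

We now prove \eqref{eq:bounds}, and with it Theorem~\ref{thm:fin}.

\subsection{A trace and a determinant}

\begin{prop}\label{prop:main}
Let $\psi$ be a Gr\"ossencharacter of $E$ of weight $\ell$. Put $L=L_\psi$ and
$n=[L:E]$. Then
\[ \text{\upshape(a)}\quad \#\Cl(E)^\ell\le n^5,
 \qquad\qquad
 \text{\upshape(b)}\quad |\Delta_L|\le(n^2|\Delta_E|)^n. \]
\end{prop}

\begin{proof}
Choose a basis $x_i=\psi(\fa_i)$, $1\le i\le n$, of $L$ over $E$. By
\eqref{eq:basic}, we have $\psi(\fa)\fa^{-\ell}\subset\fo_L$ for all
$\fa\in J^\fm$.

(a) Every ideal class contains some $\fa\in J^\fm$. As the trace form is
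nondegenerate, there is an $i$ with $t=\Tr_{L/E}(\psi(\fa)x_i)\ne0$. The ideal
\[ \fc=t\,(\fa\fa_i)^{-\ell}
 =\Tr_{L/E}\bigl(\psi(\fa\fa_i)(\fa\fa_i)^{-\ell}\bigr) \]
is integral. Since $t$ is a sum of $n$ numbers of absolute value
$\calN(\fa\fa_i)^{\ell/2}$, we have $\calN\fc\le n^2$. A quadratic field has at
most $m$ integral ideals of norm $m$, so there are at most $n\cdot n^4$ pairs
$(i,\fc)$. The pair determines the class of $\fa^\ell$.

(b) Let $\delta=\det(\sigma_jx_i)^2\in E^\times$, where $\sigma_j$ runs over the
$E$-embeddings of $L$ in $\C$. Hadamard's inequality and \eqref{eq:basic} give
$|\delta|\le n^n\prod_i\calN\fa_i^\ell$. For any $\gamma_i\in\fa_i^{-\ell}$ the
elements $\gamma_ix_i$ are integral, so the relative discriminant $\fd_{L/E}$
contains $\delta\prod_i\gamma_i^2$. These numbers generate the ideal
$\delta\prod_i\fa_i^{-2\ell}$, whose norm is at most $n^{2n}$. Therefore
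$|\Delta_L|=|\Delta_E|^n\calN\fd_{L/E}\le n^{2n}|\Delta_E|^n$.
\end{proof}

\subsection{Finiteness}

We quote three analytic estimates. For every $\eps>0$,
\begin{equation}\label{eq:class}
 h_E\gg_\eps|\Delta_E|^{1/2-\eps}
 \qquad\text{and}\qquad
 \#\Cl(E)[3]\ll_\eps|\Delta_E|^{1/3+\eps},
\end{equation}
by Siegel \cite{Sie} and by Ellenberg and Venkatesh \cite{EV}. (The second is
used only for $k=4$, where Pierce's earlier bound \cite{Pie} would do as well.)
Under ERH, for $x\ge2$,
\begin{equation}\label{eq:erh}
 \sum_{p\le x}\chi_E(p)\log p\ll x^{1/2}\log^2(x|\Delta_E|)
\end{equation}
with an absolute constant \cite[Theorem 5.15]{IK}.

\begin{proof}[Proof of Theorem~\ref{thm:fin}]
Write $f=f_\psi$ and $\ell=k-1$. By Lemma~\ref{lem:EK}, $K_f\subset L_\psi$ and
$[L_\psi:E]\le d$. It suffices to bound $|\Delta_E|$ in terms of $k$ and $d$.
Indeed, Proposition~\ref{prop:main}(b) then bounds the discriminant of $L_\psi$,
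so Hermite's theorem leaves finitely many $L_\psi$, each with finitely many
subfields.

Proposition~\ref{prop:main}(a) gives $h_E\le d^5\,\#\Cl(E)[\ell]$. For $\ell=1$
or $3$, this bounds $|\Delta_E|$ by \eqref{eq:class}.

For other $\ell$ we use the split prime argument of \cite{BK,Wei}. Every ideal
class has order at most $c=\ell d^5$. If $p$ splits and $\fp\mid p$, then
$\fp^j$ is principal for some $1\le j\le c$. Its generator is not rational, so
$p^c\ge|\Delta_E|/4$. Thus $\chi_E(p)=-1$ for all $p\nmid\Delta_E$ up to
$x=(|\Delta_E|/5)^{1/c}$. If $x\ge2$, then \eqref{eq:erh} gives
$\sum_{p\le x}\log p\ll_c x^{1/2}\log^2x$. The left side is $\gg x$ by
Chebyshev, so $x$ is bounded.
\end{proof}

\begin{rem}
The proof still works if $x^{1/2}$ in \eqref{eq:erh} is replaced by $x^\theta$
for a fixed $\theta<1$. So ERH can be weakened to a common zero-free half-plane
$\operatorname{Re}s>\theta$ for the functions $L(s,\chi_E)$. Such a half-plane
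was recently announced in \cite{OAI}; see \cite{FSW} for applications to class
groups. Granting it, Theorem~\ref{thm:fin} holds unconditionally in every weight.
We have not verified that preprint, and nothing here depends on it.
\end{rem}

\section{Value fields in weight 2}\label{sec:wt2}

Here we prepare for Theorem~\ref{thm:list}. Call $\psi$ \emph{admissible} if
$\ell=1$ and $\eta(a)=\chi_E(a)$ for all integers $a$ prime to
$N=|\Delta_E|\calN\fm$. We do not require $\psi$ to be primitive. The associated
primitive character is again admissible, and it has the same value field because
every ray class contains an ideal prime to $\fm$.

A newform with trivial nebentypus has real coefficients. So, by
Theorem~\ref{thm:hsr} and Lemma~\ref{lem:EK}, the rationality fields to be
classified are the fields $K=L\cap\R$, where $L=L_\psi$ with $\psi$ admissible.
Moreover $L=EK$ and $d:=[K:\Q]=[L:E]$. We keep this notation from now on.

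\subsection{Restrictions on value fields}

\begin{lem}\label{lem:div}
If $d\le3$, then $h_E\mid d$.
\end{lem}

\begin{proof}
Taking norms in \eqref{eq:basic}, as in \cite[Corollary 3.2]{Mar}, shows that
$N_{L/E}\psi(\fa)$ generates $\fa^d$. So it is enough to show that $\Cl(E)$ is
cyclic when $d$ is prime. Take $\sigma\in\Gal(\overline\Q/E)$ acting nontrivially
on $L$. The only elements of $L$ that it fixes are those of $E$. Now
$\sigma\psi/\psi$ is a character of the ray class group, so its image is finite
and cyclic. If $\fa$ is in its kernel, then $\psi(\fa)\in E$, and $\fa$ is
principal by \eqref{eq:basic}. Hence $\Cl(E)$ is a quotient of the image.
\end{proof}

The next lemma says that $L$ contains the genus field of $E$. For arbitrary
$\eta$, Yang \cite[Lemma 3.3]{Yang} obtains the same square roots up to roots of
unity. Admissibility removes that ambiguity.

\begin{lem}\label{lem:genus}
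If $\Delta_E=D_1D_2$ with coprime fundamental discriminants $D_1>0>D_2$, then
$\sqrt{D_1}\in K$.
\end{lem}

\begin{proof}
Write $N=uv$, where $u$ divides a power of $D_1$ and $v$ is prime to $D_1$. Put
\[ x=u\sqrt{D_1}+v\sqrt{D_2},\qquad a=u^2D_1+v^2D_2,\qquad
 \theta=x^2=a+2N\sqrt{\Delta_E}. \]
Then $a$ is prime to $N$ and $\theta\equiv a\bmod\fm$. By quadratic reciprocity,
\[ \eta(\theta)=\chi_{D_1}(a)\chi_{D_2}(a)=\chi_{D_1}(D_2)\chi_{D_2}(D_1)=1 . \]
Now $D_1\theta$ is the square of $x\sqrt{D_1}\in E^\times$, and $D_1\fo_E$ is the
square of an ideal since the primes dividing $D_1$ ramify. So
$\theta\fo_E=\fa^2$ for some $\fa\in J^\fm$, and $\psi(\fa)^2=\theta$. Thus
$x=\pm\psi(\fa)\in L$, whence $\sqrt{D_1}\in L\cap\R$.
\end{proof}

\subsection{Characters of least degree}

Characters with $d=h_E$ are known from work of Gross, Rohrlich and Yang (see
\cite[Theorem 0.2]{Yang}). We construct the ones we need.

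\begin{lem}\label{lem:exist}
If $h_E\le3$, there is an admissible $\psi$ with $d=h_E$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:div} it suffices to arrange $d\le h_E$. Suppose $\eta$ is a
character of some $(\fo_E/\fm)^\times$ which extends $\chi_E$ and satisfies
$\eta(w)=w^{-1}$ for $w\in\fo_E^\times$. Then
$\alpha\fo_E\mapsto\eta(\alpha)\alpha$ is well defined, and it extends to an
admissible $\psi$ because $\C^\times$ is divisible. If $\eta$ takes values in
$E$, then one value from each ideal class spans $L$, so $d\le h_E$.

For $\Delta_E=-3$ or $-4$, take $\fm=(3)$ or $(2+2i)$ respectively. Then
$\fo_E^\times\to(\fo_E/\fm)^\times$ is bijective, and $\eta(w)=w^{-1}$ works.

For $\Delta_E<-4$ the condition on units is automatic, and we extend $\chi_E$ one
prime at a time. At an odd ramified prime $\fo_E/\fp=\Z/p\Z$, so there is nothing
to do. This settles odd $\Delta_E$. Now let $\Delta_E=-4m$, so that
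$\fo_E=\Z[\sqrt{-m}]$.

Suppose $m$ is even. A unit $a+b\sqrt{-m}$ modulo $8$ has $a$ odd. If its square
lies in $\Z/8\Z$, then $4\mid b$ and the square is $1$. So $(\Z/8\Z)^\times$
injects into $(\fo_E/8\fo_E)^\times$ modulo squares, and $\eta$ can be taken
quadratic.

Suppose $m\equiv1\bmod4$. Extend the $2$-part $\chi_{-4}$ of $\chi_E$ to
$(\fo_E/4\fo_E)^\times$ in any way. The squares in this group are $\pm1$, so
$\eta^4=1$. As $m>1$, the prime $\fq$ above $2$ has order $2$ in $\Cl(E)$, so
$h_E=2$. Write $(1+\sqrt{-m})=\fq\fa$. Then $\fa$ is nonprincipal and prime to
$\Delta_E$, and $\fa^2$ is generated by $\theta=(1+\sqrt{-m})^2/2$. Since
$\theta^2\equiv-1\bmod4$, we have $\eta(\theta)=\pm i$. Hence
\[ \psi(\fa)^2=\pm i\theta=\bigl(\tfrac12(1\pm i)(1+\sqrt{-m})\bigr)^2 , \]
so $L\subset E(i)$ and $d\le2$.
\end{proof}

\section{Value fields for class number at most 3}\label{sec:small}

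We prove Theorem~\ref{thm:list}. Let $d\in\{2,3\}$. By Lemma~\ref{lem:div},
$h_E$ is $1$ or $d$.

\subsection{Class number 1}\label{sec:h1}

Here $L=E(\zeta_r)$, where $r$ is the order of $\eta$. Conversely, every field
$E(\zeta_r)$ occurs. To see this, start from the $E$-valued $\eta$ of
Lemma~\ref{lem:exist}. Choose a prime $p\equiv1\bmod 12r|\Delta_E|$, a prime
$\fp$ above it, and a character $\rho$ of $(\fo_E/\fp)^\times$ of order $r$.
Since $p$ splits, $\alpha\mapsto\rho(\alpha/\bar\alpha)$ is a character of order
$r$ modulo $p\fo_E$. It is trivial on integers, and on units because these are
$r$-th powers modulo $\fp$. Multiplying $\eta$ by it gives an admissible $\psi$
with $L=E(\zeta_r)$.

It remains to see when $L=E(\zeta_r)$ has degree $d$ over $E$. If
$E\not\subset\Q(\zeta_r)$, then $\varphi(r)=d$. So $d=2$ and $L$ is $E(i)$ or
$E(\sqrt{-3})$, which is case (a). Otherwise $L$ is a cyclotomic field of degree
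$4$ or $6$ containing $E$, hence is $\Q(\zeta_8)$, $\Q(\zeta_{12})$,
$\Q(\zeta_7)$ or $\Q(\zeta_9)$. The pairs not already found are those in (b).

\subsection{Class number 2}

An admissible $\psi$ with $d=2$ exists by Lemma~\ref{lem:exist}. By genus theory,
$\Delta_E$ is a product of two prime discriminants $D_1>0>D_2$. For any
admissible $\psi$ with $d=2$, Lemma~\ref{lem:genus} gives $K=\Q(\sqrt{D_1})$.
This is case (c), and Table~\ref{tab:quad} follows.

\subsection{Class number 3}

An admissible $\psi$ with $d=3$ exists by Lemma~\ref{lem:exist}; consider any
such $\psi$. The degree count in Section~\ref{sec:h1} shows that $E(\zeta_r)/E$
can be cubic only for $\Delta_E=-3,-7$. So the values of $\eta$, which lie in
$L$, must lie in $E$, and $\eta^2=1$.

Put $D=|\Delta_E|$, and take $(p,t,u)$ from Table~\ref{tab:cubic}. In every row
$D$ and $p$ are prime, $4p^3=t^2+Du^2$, $p\nmid t$ and $4p<D$. Hence
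$\alpha=(t+u\sqrt{-D})/2$ generates $\fp^3$ for a nonprincipal prime $\fp$ of
norm $p$. Choose $\gamma\in E^\times$ with $\gamma\fp\in J^\fm$. Then
$\psi(\gamma\fp)^3=\pm\gamma^3\alpha$, so $L$ contains a cube root $y$ of
$\alpha$. As $\fp$ is nonprincipal, $y\notin E$, so $y$ has degree $3$ over $E$.
Since $y\bar y=p$, the element $z=y+\bar y$ of $K$ is irrational and is a root of
$F(X)=X^3-3pX-t$. So $K=\Q(z)$, which is case (d).

Finally we compute $\Delta_K$. The discriminant of $F$ is $27u^2D$, and $w=z-t$
is a root of
\[ F(X+t)=X^3+3tX^2+3(t^2-p)X+F(t). \]
For $D=107,331,643$ we have $u=1$ and $9\mid F(t)$. Then $v(w)\ge\frac12$ for
each valuation $v$ of $K$ with $v(3)=1$, so $w^2/3$ is integral. Thus $3$ divides
$[\fo_K:\Z[w]]$, and $\Delta_K=3D$.

In the other rows $F(X+t)$ is Eisenstein at $3$, so the index is prime to $3$ and
$\Delta_K=27g^2D$ with $g\mid u$. Now $\Delta_L$ is divisible by $\Delta_K^2$ and
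by $D^3$, hence by $3^6g^4D^3$. Proposition~\ref{prop:main}(b) says that
$|\Delta_L|\le3^6D^3$. So $g=1$ and $\Delta_K=27D$. This completes the proof of
Theorem~\ref{thm:list}, and shows that Proposition~\ref{prop:main}(b) can be an
equality.

\begin{rem}
Some input on class groups is unavoidable in Theorem~\ref{thm:fin}. For any $E$
with $\Delta_E<-4$, the constructions of $\eta$ in Lemma~\ref{lem:exist} and
Section~\ref{sec:h1} give an admissible $\psi$ with $\eta$ of order $4$. For odd
$\ell$, the character $\psi^\ell$ yields a newform of weight $\ell+1$ and trivial
nebentypus. Its value field contains $E(i)$ and has degree at most
$\#\Cl(E)^\ell$ over it. So its rationality field contains $\sqrt{|\Delta_E|}$
and has degree at most $2\,\#\Cl(E)^\ell$. Together with
Proposition~\ref{prop:main}, this shows that finiteness in an even weight $k$,
for all $d$, is equivalent to $\#\Cl(E)^{k-1}\to\infty$ as $|\Delta_E|\to\infty$.
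\end{rem}

\end{document}
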